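\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\subs}{\subset}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Point-countable bases]{Point-countable bases in spaces satisfying open (G)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The point-countable base problem of Collins, Reed, Roscoe and Rudin
asks whether every space satisfying open (G) has a point-countable
base. We prove that
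\begin{enumerate}
\item the answer is yes if
$\aleph_\alpha^{\aleph_0} < \aleph_{\alpha+\omega^2}$ for all
$\alpha$, in particular under GCH and under PFA (so no counterexample
can be constructed in ZFC);
\smallskip
\item in ZFC, the answer is yes for all spaces of density less than
$\aleph_{\omega^2}$;
\smallskip
\item in ZFC, a space has a point-countable base if and only if it
satisfies the uniform version of open (G).
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

P. J. Collins and A. W. Roscoe began in \cite{CR} the study of a
family of conditions abstracted from the proof that separable metric
spaces are second countable. One of these is the following. A space
$X$ satisfies {\em open (G)} if we can assign to each $z \in X$ a
countable family $\W(z)$ of open neighbourhoods of $z$ so that,
whenever $U$ is open and $x \in U$, the set
$$V(x,U) = \inte \{ z \in X : x \in W \subs U
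\mbox{ for some } W \in \W(z) \}$$
contains $x$. If $\mathcal{B}$ is a point-countable base then
$\W(z) = \{B \in \mathcal{B} : z \in B\}$ is such an assignment. The
{\em point-countable base problem} asks whether, conversely, every
space satisfying open (G) has a point-countable base. It goes back to
\cite{CRRR}, is the subject of the chapter \cite{CRR} of {\em Open
Problems in Topology}, and is also listed in \cite{P}.

The answer is known to be affirmative for spaces of density at most
$\aleph_1$ and for semi-stratifiable spaces, see \cite{CRR,MRRC}, and
for GO-spaces, see \cite{G1}. Moreover, spaces satisfying open (G) are
hereditarily meta-Lindel\"of \cite{MRRC} and are $D$-spaces \cite{G2}.
To our knowledge, the case of density $\aleph_2$ was open, and neither
answer to the general problem was known to be consistent.

We show that the answer is affirmative for all spaces under a mild
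assumption on cardinal arithmetic that follows both from GCH and from
PFA. In ZFC we raise the density bound from $\aleph_1$ to every
cardinal below $\aleph_{\omega^2}$, and we solve the uniform version
of the problem. We do not know whether the arithmetical assumption can
be dropped from the general result.

Our method resembles that of Juh\'asz, Soukup and
Szentmikl\'ossy in \cite[Theorem 1]{JSS}. They obtain a
point-countable $\pi$-base in any space of countable $\pi$-character
and density at most $\aleph_1$ by well-ordering a dense set and
sorting open sets according to their first points. Their count depends
on the initial segments being countable, and their examples show that
some bound on the density is needed. We too select first objects in a
well-ordering. Under open (G), however, the first set that contains a
point $x$ can be recognized by every point near $x$, no matter how
many predecessors it has. The main new step is to apply this to the
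parameters from which neighbourhoods are defined. In the last section
we also use a device similar to one in the proof of \cite[Theorem 5]{JSS}, where
inclusions between sets are read off from their traces on a small set.

No separation axioms are assumed, and $\subs$ allows equality. As
usual, $d(X)$ is the density of $X$. If $\kappa = \aleph_\alpha$ then
$\kappa^{+\beta} = \aleph_{\alpha+\beta}$, and $\omega^2$ is the
ordinal $\omega \cdot \omega$. For set theory we refer to \cite{Je}.

\section{A ZFC characterization}

From now on $X$ is a space with topology $\tau$, and $\W$ witnesses
that $X$ satisfies open (G). Note that $V(x,U) \subs U$ and that
$\W(x)$ is a countable local base at $x$.

Fix a strong limit cardinal $\theta$ of uncountable cofinality such
that $X, \tau, \W$ belong to $H = H(\theta)$, the collection of sets of
hereditary cardinality $< \theta$. Thus $H$ is closed under power sets
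and contains all of its countable subsets. Fix also a well-ordering
$\prec$ of $H$. The word {\em first} will refer to $\prec$, and
{\em definable} will mean first order definable in the structure
$\langle H, \in, \prec, X, \tau, \W \rangle$.

An {\em operation} is a function
$F : X \times H \to [H]^{\le \omega}$ that is definable without
parameters. There are only countably many operations. We write $F(z)$
for $F(z,\emptyset)$. When an operation is given by listing the
elements of its values, undefined terms are omitted from the list.

\begin{definition}
Fix a point $x \in X$. ``For all $z$ near $x$" will mean for all $z$
in some neighbourhood of $x$.
\begin{enumerate}[(a)]
\item For $a \in H$ let $K_x(a)$ be the set of those $p \in H$ for
which there is an operation $F$ with $p \in F(z,a)$ for all $z$ near
$x$. We put $K_x = K_x(\emptyset)$.
\item A set $S \subs H$ is {\em unavoidable} (at $x$) if there is an
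operation $F$ with $F(z) \cap S \ne \emptyset$ for all $z$ near $x$.
If this holds throughout the open neighbourhood $U$ of $x$, we say
that $F$ and $U$ {\em witness} that $S$ is unavoidable.
\end{enumerate}
\end{definition}

The point $x$ will usually be fixed, and then we write $K(a)$ and $K$.
We stress that $x$ is not a constant of our structure.

Unavoidable sets are non-empty, their supersets are unavoidable, and
$\{p\}$ is unavoidable iff $p \in K$. Every open neighbourhood $U$ of
$x$ is unavoidable, as is shown by $F(z) = \{z\}$. By open (G), the
operation $F(z) = \W(z)$ shows that the family
$$\N(U) = \{ W \in \tau : x \in W \subs U \}$$
is unavoidable as well.

\begin{proposition}\label{basic}
Let $a \in H$.
\begin{enumerate}[(i)]
\item $K(a)$ is countable, $a \in K(a)$, and every element of $H$ that
is definable from finitely many elements of $K(a)$ belongs to $K(a)$.
In particular, each non-empty member of $K(a)$ meets $K(a)$, and each
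countable member of $K(a)$ is a subset of $K(a)$.
\item If $b \in K(a)$ then $K(b) \subs K(a)$. In particular,
$K \subs K(a)$.
\item If $c \in K$, $F$ is an operation, and
$F(z,c) \cap S \ne \emptyset$ for all $z$ near $x$, then $S$ is
unavoidable.
\item If $h \in K$ is a function and $S \subs \dom(h)$ is unavoidable
then so is $h[S]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) $K(a)$ is covered by the countably many countable sets $F(x,a)$,
and the operation $F(z,a) = \{a\}$ shows that $a \in K(a)$. Let $t$ be
a partial function definable without parameters, and let $F_i$ show
that $p_i \in K(a)$ for $1 \le i \le n$. Then
$$F(z,a) = \{ t(r_1,\dots,r_n) : r_i \in F_i(z,a)
\mbox{ for } 1 \le i \le n \}$$
shows that $t(p_1,\dots,p_n) \in K(a)$, if this value is defined. For
the last sentence, consider the first element of the set, respectively
the terms of its first enumeration.

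(ii) and (iii) hold because for any operations $F$ and $G$ the formula
$$F^*(z,a) = \bigcup \{ F(z,b) : b \in G(z,a) \}$$
again defines an operation. Finally, (iv) follows from (iii), with $h$
as the parameter.
\end{proof}

These notions are tied to our problem as follows.

\begin{proposition}\label{crit}
If every $x \in X$ belongs to the closure of $X \cap K_x$ then $X$ has
a point-countable base.
\end{proposition}

\begin{proof}
For $W \in \tau$ put
$$W^* = \inte \{ z \in W : W \in F(z)
\mbox{ for some operation } F \}.$$
Each point belongs to $W^*$ for only countably many $W$. Now let $U$
be open and $x \in U$. Pick $p \in V(x,U) \cap K_x$ and then
$W \in \W(p)$ with $x \in W \subs U$. By proposition \ref{basic}(i) we
have $W \in K_x$, and hence $x \in W^* \subs U$. So
$\{W^* : W \in \tau\}$ is a point-countable base.
\end{proof}

The next lemma is the form in which we use the selection of first
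objects. In essence it is the known fact that open (G) implies the
hereditary meta-Lindel\"of property.

\begin{lemma}\label{first}
If $\mathcal{U} \in K(a)$ is a family of open sets and
$x \in \bigcup \mathcal{U}$, then the first member of $\mathcal{U}$
that contains $x$ belongs to $K(a)$.
\end{lemma}

\begin{proof}
Call this member $O$. If $z \in V(x,O)$ then there is
$W \in \W(z) \cap \N(O)$, and $O$ is the first member of $\mathcal{U}$
that includes $W$. Hence $O \in K(\mathcal{U}) \subs K(a)$.
\end{proof}

Suppose that an unavoidable set can be obtained from a parameter $a$.
The points near $x$ need not be able to find $a$. We show that they
can nevertheless find a parameter, no later than $a$, that yields an
element of the set.

\begin{lemma}\label{desc}
Let $a \in A$, where $A \in K$ or $A = H$. If $S \in K(a)$ is
unavoidable then so is
$$\{ b \in A : b \preceq a \mbox{ and }
K(b) \cap S \ne \emptyset \}.$$
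\end{lemma}

\begin{proof}
Let the operation $F$ show that $S$ is unavoidable and put
$$O = \inte \{ y \in X : F(y) \cap S \ne \emptyset \}.$$
Then $x \in O \in K(a)$. Lemma \ref{first}, applied to
$\{ V(q,O) : q \in O \}$, gives a member of this family that contains
$x$ and lies in $K(a)$. Taking its first index, we get a point
$q \in O \cap K(a)$ with $x \in V(q,O)$. Fix an operation $G$ and an
open neighbourhood $U$ of $x$ such that $q \in G(y,a)$ for all
$y \in U$.

For open sets $W, W'$ let $b(W,W')$ be the first $b \in A$, if there
is one, such that
\begin{equation}\label{eq:b}
\mbox{some } p \in W \mbox{ satisfies } p \in G(y,b)
\mbox{ for all } y \in W'.
\end{equation}
This definition uses only the parameter $A$ if $A \in K$, and no
parameter if $A = H$.

Let $z$ belong to the neighbourhood $V(q,O) \cap V(x,U)$ of $x$. There
are $W, W' \in \W(z)$ with $q \in W \subs O$ and $x \in W' \subs U$.
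Then (\ref{eq:b}) holds for $b = a$, with $p = q$. So $b = b(W,W')$ is
defined and $b \preceq a$. Take $p$ as in (\ref{eq:b}) for this $b$.
Since $W'$ is a neighbourhood of $x$ we have $p \in K(b)$, and
therefore $F(p) \subs K(b)$. Since $p \in O$, it follows that $K(b)$
meets $S$.

Thus $\{ b(W,W') : W,W' \in \W(z) \}$ meets the set in the statement
for all $z$ near $x$, and proposition \ref{basic}(iii) applies.
\end{proof}

\begin{corollary}\label{self}
Assume that $\emptyset \ne T \subs H$ and that for every $t \in T$
some unavoidable subset of $T$ belongs to $K(t)$. Then
$T \cap K \ne \emptyset$.
\end{corollary}

\begin{proof}
Let $a$ be the first element of $H$ with $K(a) \cap T \ne \emptyset$.
By our assumption and proposition \ref{basic}(ii), there is an
unavoidable $S \subs T$ with $S \in K(a)$. By the choice of $a$, the
unavoidable set given by lemma \ref{desc} for $A = H$ can only be
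$\{a\}$. Hence $a \in K$, and so $K(a) \subs K$.
\end{proof}

This already settles the uniform version of the problem, in which $W$
is required to include a fixed neighbourhood of $x$. To state it, for
open sets $V$ and $O$ write $V \ll O$ if every $z \in V$ has some
$W \in \W(z)$ with $V \subs W \subs O$. A space satisfies
{\em uniform open (G)} if the families $\W(z)$ can be chosen so that
each open set $O$ is the union of the open sets $V \ll O$. Such a
choice obviously witnesses open (G).

\begin{theorem}\label{unif}
A space has a point-countable base if and only if it satisfies uniform
open (G).
\end{theorem}

\begin{proof}
For the assignment derived from a point-countable base $\mathcal{B}$
we have $B \ll O$ whenever $B \in \mathcal{B}$ and $B \subs O$. This
proves one direction.

Conversely, let $\W$ witness uniform open (G), and let $U$ be an open
neighbourhood of a point $x$. Consider any $O \in \N(U)$. By lemma
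\ref{first} there is an open $V \in K(O)$ with $x \in V \ll O$. The
family $\{ W \in \tau : V \subs W \subs O \}$ then belongs to $K(O)$,
is included in $\N(U)$, and meets $\W(z)$ for each $z \in V$. So
corollary \ref{self} applies to $T = \N(U)$. Some member of $\N(U)$
therefore lies in $K$, whence $U \cap K \ne \emptyset$. Now use
proposition \ref{crit}.
\end{proof}

\section{Bases from small dense sets}

We return to an arbitrary $\W$ witnessing open (G) and a fixed point
$x$. Without uniformity we cannot apply corollary \ref{self} directly
to neighbourhoods. We can, however, apply it to intervals of ordinals.

\begin{lemma}\label{ord}
Let $\kappa \in K$ be an uncountable cardinal and put
$\delta = \sup (K \cap \kappa)$. Then every unavoidable subset of
$\kappa$ has an element below $\delta$.
\end{lemma}

\begin{proof}
We have to show that $[\delta,\kappa)$ is not unavoidable. Assume
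first that $\kappa$ is regular, and put
$$T = \{ \alpha \in [\delta,\kappa) : [\alpha,\kappa)
\mbox{ is unavoidable} \}.$$
This is an initial segment of $[\delta,\kappa)$. It misses $K$ because
$K \cap \kappa$ has no largest element. So $T = \emptyset$ will follow
from corollary \ref{self} if for each $\alpha \in T$ we find an
unavoidable subset of $T$ in $K(\alpha)$.

Let $F_0$ and $U_0$ witness that $[\alpha,\kappa)$ is unavoidable. The
function $\varphi(y) = \sup (F_0(y) \cap \kappa)$ maps $X$ into
$\kappa$ and belongs to $K$. For $W \in \N(U_0)$ we have
$\alpha \le \min \varphi[W] \le \varphi(x)$, so
$[\alpha,\varphi(x)]$ is unavoidable by proposition \ref{basic}(iv).
Hence there is a least $\gamma < \kappa$ such that $[\alpha,\gamma]$
is unavoidable. Let $F$ and $U$ witness this.

For $W \in \tau$ and $\xi < \kappa$ let $g(W,\xi)$ be the least
$\eta < \kappa$ such that
$$F(y) \cap [\xi,\eta] \ne \emptyset \mbox{ for all } y \in W,$$
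and let $g(W,\xi) = 0$ if there is no such $\eta$. Then $g \in K$. The
minimality of $\gamma$ implies that $g(W,\alpha) = \gamma$ for every
$W \in \N(U)$. Thus for all $z \in V(x,U)$ we have
$\gamma \in \{ g(W,\alpha) : W \in \W(z) \}$, which shows that
$\gamma \in K(\langle g,\alpha \rangle) \subs K(\alpha)$. For the same
points $z$ we have $\alpha \le \sup (F(z) \cap \kappa) < \kappa$, so
by the regularity of $\kappa$
$$\gamma \le \sup \{ g(W,\xi) : W \in \W(z),\;
\xi \le \sup (F(z) \cap \kappa) \} < \kappa.$$
By proposition \ref{basic}(iii) this means that $\gamma \in T$. So
$[\alpha,\gamma]$ is an unavoidable subset of $T$ that belongs to
$K(\alpha)$, as required.

Now let $\kappa$ be singular and let $c \in K$ be an increasing
cofinal map of $\mu = \cf(\kappa)$ into $\kappa$. If $\mu = \omega$
then $\delta = \kappa$ and there is nothing to prove. Otherwise the
function $\alpha \mapsto \min \{ i : c(i) \ge \alpha \}$ belongs to
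$K$ and maps $[\delta,\kappa)$ into $[\sup (K \cap \mu), \mu)$. The
regular case and proposition \ref{basic}(iv) finish the proof.
\end{proof}

\begin{corollary}\label{less}
Every unavoidable subset of an uncountable set $A \in K$ meets some
$B \in K$ with $|B| < |A|$.
\end{corollary}

\begin{proof}
Take a bijection $e \in K$ of $\kappa = |A|$ onto $A$. If $S \subs A$
is unavoidable then so is $e^{-1}[S]$. By lemma \ref{ord}, $S$ meets
$e[\beta]$ for some $\beta \in K \cap \kappa$.
\end{proof}

This corollary cannot simply be iterated, because the intersection
with $B$ is only known to be non-empty. A closing-off argument allows
us to descend through finitely many cardinals all the same.

\begin{lemma}\label{fin}
Let $\nu \in K$ be an infinite cardinal, let $n < \omega$, and let
$A \in K$ with $|A| \le \nu^{+n}$. Then every unavoidable subset of
$A$ meets some $B \in K$ with $|B| \le \nu$.
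\end{lemma}

\begin{proof}
Put $M = \bigcup \{ B \in K : |B| \le \nu \}$. We must show that
$A \setminus M$ is not unavoidable. Note that $M$ is closed under
every function that belongs to $K$. Also, every $C \in M$ with
$|C| \le \nu$ is a subset of $M$. Indeed, if $C \in B \in K$ and
$|B| \le \nu$, then $\bigcup \{ C' \in B : |C'| \le \nu \}$ is a
member of $K$ of size at most $\nu$.

We use induction on $n$. The case $n = 0$ is trivial, and the case
$n = 1$ follows from corollary \ref{less}. Assume that the statement
holds for some $n \ge 1$, and put $\lambda = \nu^{+n}$,
$\kappa = \lambda^+$ and $\delta = \sup (K \cap \kappa) < \kappa$.
Using a bijection in $K$, we may assume that $A = \kappa$. Suppose,
towards a contradiction, that $F_0$ and $U_0$ witness that
$\kappa \setminus M$ is unavoidable.

We first claim that $\delta \setminus M$ is unavoidable. Put
$\varphi(y) = \sup (F_0(y) \cap \kappa)$. For non-empty open $W$ let
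$y_W$ be the first point of $W$ with
$\varphi(y_W) = \min \varphi[W]$. If $x \in W$ then
$\{ \varphi(y_{W'}) : W' \in \N(W) \}$ is an unavoidable subset of
$\kappa$ whose least element is $\varphi(y_W)$. Hence
$\varphi(y_W) < \delta$ by lemma \ref{ord}. It follows that
$\bigcup \{ F_0(y_W) : W \in \W(z) \}$ meets $\delta \setminus M$ for
all $z \in V(x,U_0)$, which proves the claim. Let $F$ and $U$ witness
that $\delta \setminus M$ is unavoidable.

A set of size at most $\nu^{+m}$ has a family of at most $\nu^{+m}$
subsets, each of size at most $\nu$, such that every countable subset
is included in one of them. This follows by induction on $m$, since
countable subsets of an infinite successor cardinal are bounded. So
there is in $K$ a function $C$ on $\kappa \times \lambda$ such that
$C(\xi,i) \in [\xi]^{\le \nu}$ and every countable subset of $\xi$ is
included in $C(\xi,i)$ for some $i < \lambda$.

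For $W \in \tau$, $\xi < \kappa$ and $i < \lambda$ let $g(W,\xi,i)$ be
the least $\eta < \kappa$ such that
\begin{equation}\label{eq:g}
F(y) \cap \eta \not\subs C(\xi,i) \mbox{ for all } y \in W,
\end{equation}
and let it be $0$ if there is no such $\eta$. Let $h(W)$ be the least
$\beta < \kappa$ of cofinality $\omega_1$ such that
$g(W,\xi,i) < \beta$ whenever $\xi < \beta$ and $i < \lambda$. It
exists because $\kappa = \lambda^+ \ge \omega_2$. We have $h \in K$,
so by lemma \ref{ord}, applied to $h[\N(U)]$, there is $W \in \N(U)$
with $\beta = h(W) < \delta$. Fix $\gamma \in K$ with
$\beta < \gamma < \kappa$.

The {\em code} of a countable set $R \subs \kappa$ will be the pair
$\langle \xi,i \rangle$, where
$\xi = \sup \{ \zeta + 1 : \zeta \in R \}$ and $i$ is least with
$R \subs C(\xi,i)$. Let $F^*(y)$ be the set of the codes of all the
sets $F(y) \cap \alpha$ with $\alpha < \kappa$. This set is countable
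and is defined from $y$ using only parameters in $K$. By the inductive
hypothesis, $(\gamma \times \lambda) \setminus M$ is not unavoidable.
So by proposition \ref{basic}(iii) there is a point $y_0 \in W$ with
$$F^*(y_0) \cap (\gamma \times \lambda) \subs M.$$

Let $\langle \xi,i \rangle$ be the code of $F(y_0) \cap \beta$. As
$\cf(\beta) = \omega_1$, we have $\xi < \beta$. Hence
$\langle \xi,i \rangle \in M$, and therefore $C(\xi,i) \subs M$. Since
$W \subs U$, it follows that (\ref{eq:g}) holds for $\eta = \delta$.
Consequently it holds for $\eta = g(W,\xi,i)$, and this ordinal is
less than $\beta$. In particular
$F(y_0) \cap \beta \not\subs C(\xi,i)$, contrary to the definition of
the code.
\end{proof}

We now describe what a counterexample would have to contain.

\begin{definition}
A set $L \subs H$ is {\em saturated} if $K(b) \cap L \ne \emptyset$
implies $b \in L$. For $L \subs H$ we put
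$$L' = \{ b \in H : \mbox{some unavoidable subset of } L
\mbox{ belongs to } K(b) \}.$$
Finally, let $L_0 = H \setminus K$ and $L_{n+1} = (L_n)'$ for
$n < \omega$.
\end{definition}

By proposition \ref{basic}(ii), every $L_n$ is saturated.

\begin{proposition}\label{tower}
Assume that $x$ is not in the closure of $X \cap K$. Then for each
$n < \omega$ the cardinal
$$\kappa_n = \min \{ |A| : A \in K \mbox{ and }
A \cap L_n \ne \emptyset \}$$
is defined, and
\begin{enumerate}[(i)]
\item $\kappa_n \le d(X)$;
\item if $A \in K$ meets $L_{n+1}$ then $A \cap L_n$ is unavoidable;
\item $\omega < \kappa_n < \kappa_{n+1}$ and
$\kappa_n^{+\omega} \le \kappa_{n+2}$.
\end{enumerate}
In particular,
$\sup_{n < \omega} \kappa_n \ge \kappa_1^{+\omega^2}$.
\end{proposition}

\begin{proof}
Each $L_n$ includes an open neighbourhood of $x$. For $n = 0$ this is
our assumption. If $U \subs L_n$ is an open neighbourhood of $x$ and
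$z \in V(x,U)$, then there is $W \in \W(z) \cap \N(U)$. This $W$ is an
unavoidable subset of $L_n$ and belongs to $K(z)$. Thus
$V(x,U) \subs L_{n+1}$. It follows that every dense subset of $X$
meets every $L_n$. The first dense set of minimum cardinality belongs
to $K$, so $\kappa_n$ is defined and (i) holds.

For (ii), take $a \in A \cap L_{n+1}$ and an unavoidable
$S \subs L_n$ with $S \in K(a)$. Since $L_n$ is saturated, the
unavoidable set given by lemma \ref{desc} is included in $A \cap L_n$.

Countable members of $K$ are subsets of $K$, hence
$\kappa_0 > \omega$. By (ii) the sequence of the $\kappa_n$ is
non-decreasing, and then by (ii) and corollary \ref{less} it is
strictly increasing. Suppose that $\kappa_{n+2} \le \kappa_n^{+j}$ for
some $j < \omega$. Take $A \in K$ of size $\kappa_{n+2}$ that meets
$L_{n+2}$. As $\kappa_n$ is the cardinality of a member of $K$, it
belongs to $K$. So we may apply lemma \ref{fin}, with
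$\nu = \kappa_n$, to the unavoidable set $A \cap L_{n+1}$. This gives
$\kappa_{n+1} \le \kappa_n$, a contradiction. So (iii) holds, and by
induction $\kappa_{2j+1} \ge \kappa_1^{+\omega \cdot j}$ for all
$j < \omega$.
\end{proof}

\begin{theorem}\label{ZFC}
If $X$ satisfies open (G) and $d(X) < \aleph_{\omega^2}$ then $X$ has
a point-countable base.
\end{theorem}

\begin{proof}
Otherwise, by proposition \ref{crit}, some point $x$ satisfies the
assumption of proposition \ref{tower}. Then
$d(X) \ge \sup_n \kappa_n \ge \aleph_{\omega^2}$.
\end{proof}

\section{Bases from cardinal arithmetic}

To treat spaces of arbitrary density we need an upper bound for the
cardinals $\kappa_n$ that does not involve $d(X)$. We get one by
applying lemma \ref{desc} to a parameter that records only countable
traces of the relevant sets. The traces are chosen so that they
faithfully reflect countably many inclusions specified in advance.

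\begin{lemma}\label{trace}
Let $L \subs H$ be saturated, and let $A \in K$ be an infinite set
such that $A \cap L$ is unavoidable. Then there is $A^* \in K$ with
$|A^*| = |A|^{\aleph_0}$ such that $A^* \cap L'$ is unavoidable.
\end{lemma}

\begin{proof}
Let $F$ and $U$ witness that $A \cap L$ is unavoidable. Put
$P = [A]^{\le \omega}$ and define $f : X \to P$ by
$f(y) = F(y) \cap A$. Then $P, f \in K$. If $y \in U$ then $f(y)$ is a
subset of $K(f(y))$ that meets $L$. As $L$ is saturated, we get
$f(y) \in L$.

Fix an open local base $\{ U_m : m < \omega \}$ at $x$ with $U_0 = U$,
and put $Y_m = f[U_m]$. Each $Y_m$ is unavoidable by proposition
\ref{basic}(iv), and $Y_0 \subs L$.

Let $A^*$ be the set of all $\omega$-sequences of countable subsets of
$P$. Then $A^* \in K$ and $|A^*| = |A|^{\aleph_0}$. Suppose that
$A^* \cap L'$ is not unavoidable. Then for each operation $G$ and each
$m < \omega$ we may pick a point $z_{G,m} \in U_m$ with
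\begin{equation}\label{eq:z}
G(z_{G,m}) \cap A^* \cap L' = \emptyset.
\end{equation}
The set
$$E = \{ Y_m : m < \omega \} \cup
\bigcup_{G,\,m} \; \bigcup \{ K(b) : b \in G(z_{G,m}) \}$$
is countable. So there is a countable $C \subs P$ such that, for any
two subsets $Y,Z$ of $P$ that belong to $E$,
\begin{equation}\label{eq:c}
Y \cap C \subs Z \cap C \quad \mbox{implies} \quad Y \subs Z.
\end{equation}

Now consider the sequence
$$a = \langle C,\, Y_0 \cap C,\, Y_1 \cap C, \dots \rangle \in A^*$$
and the family
$$S = \{ Y \subs P : Y_l \cap C \subs Y \cap C \subs Y_0 \cap C
\mbox{ for some } l < \omega \}.$$
Since $S$ is definable from $a$ and $P$, we have $S \in K(a)$.
Moreover $f[W] \in S$ for every $W \in \N(U)$, so $S$ is unavoidable.
By lemma \ref{desc} there are an operation $G$ and an $m < \omega$
such that for every $z \in U_m$ some $b \in G(z) \cap A^*$ satisfies
$K(b) \cap S \ne \emptyset$.

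Take such a $b$ for $z = z_{G,m}$, and let $Y \in K(b) \cap S$. Then
$Y \in E$, so (\ref{eq:c}) gives $Y_l \subs Y \subs Y_0$ for some $l$.
Thus $Y$ is an unavoidable subset of $L$ that belongs to $K(b)$. This
means that $b \in L'$, contradicting (\ref{eq:z}).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
If $X$ satisfies open (G) but has no point-countable base, then there
is an ordinal $\alpha$ such that
$$\aleph_{\alpha+\omega^2} \le
\min \{ d(X),\, \aleph_\alpha^{\aleph_0} \}.$$
Hence, if $\aleph_\alpha^{\aleph_0} < \aleph_{\alpha+\omega^2}$ for
all $\alpha$, then every space satisfying open (G) has a
point-countable base.
\end{theorem}

\begin{proof}
By proposition \ref{crit} there is a point $x$ to which proposition
\ref{tower} applies. Write $\kappa_1 = \aleph_\alpha$, and choose
$A_0 \in K$ of size $\aleph_\alpha$ that meets $L_1$. By proposition
\ref{tower}(ii), $A_0 \cap L_0$ is unavoidable. Repeated use of lemma
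\ref{trace} yields sets $A_n \in K$ with
$|A_n| \le \aleph_\alpha^{\aleph_0}$ such that $A_n \cap L_n$ is
unavoidable, and so non-empty. Therefore
$\kappa_n \le \aleph_\alpha^{\aleph_0}$ for all $n < \omega$. By
proposition \ref{tower} we also have $\kappa_n \le d(X)$ for all $n$
and $\sup_n \kappa_n \ge \aleph_{\alpha+\omega^2}$.
\end{proof}

\begin{corollary}\label{cons}
If $2^{\aleph_0} < \aleph_{\omega^2}$ and the singular cardinal
hypothesis holds, then a space satisfies open (G) if and only if it
has a point-countable base. In particular, this equivalence follows
from GCH and from PFA.
\end{corollary}

\begin{proof}
The singular cardinal hypothesis implies that
$\aleph_\alpha^{\aleph_0} \le \aleph_{\alpha+1} \cdot 2^{\aleph_0}$
for every $\alpha$, see \cite[Theorem 5.22]{Je}. If
$2^{\aleph_0} < \aleph_{\omega^2}$ then the right-hand side is less
than $\aleph_{\alpha+\omega^2}$, so theorem \ref{main} applies. Both
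assumptions are immediate from GCH. PFA implies
$2^{\aleph_0} = \aleph_2$ by a theorem of Todor\v cevi\'c and
Veli\v ckovi\'c, see \cite{Ve}, and it implies the singular cardinal
hypothesis by a theorem of Viale \cite{Vi}.
\end{proof}

By Jensen's covering theorem, the singular cardinal hypothesis holds
if $0^\sharp$ does not exist, see \cite[Chapter 18]{Je}. So a model
containing a counterexample must either satisfy
$2^{\aleph_0} > \aleph_{\omega^2}$ or contain $0^\sharp$, and in both
cases the counterexample has density at least $\aleph_{\omega^2}$. The
first case not covered by our results is the following.

\begin{problem}
Is it provable in ZFC that every space of density $\aleph_{\omega^2}$
satisfying open (G) has a point-countable base?
\end{problem}

\end{document}
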